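# Making Session Types Complete for Lock-freedom of Infinite-State Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global session types are known to be complete for lock-freedom when a fixed set of finite-state threads communicates synchronously. We prove a completeness theorem for the asynchronous π-calculus, where threads are spawned, sessions are created and delegated, and buffers grow without bound. Every lock-free network of bounded depth has a *finite* global type, and every race-free network with a type is lock-free. This holds both under justness and under full fairness. It follows that lock-freedom is decidable for race-free networks of bounded depth. If either hypothesis is dropped, no effective type system is sound and complete. For a fixed set of participants with unbounded unordered buffers, we obtain types of doubly exponential size and a decision procedure in exponential space, whereas with races the problem is Ackermann-hard.

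## I. Introduction

Lock-freedom says that no thread waits forever [1], [2]. A session type system is sound for it if all well-typed networks are lock-free, and complete if all lock-free networks are well-typed. Van Glabbeek, Höfner and Horne [3] gave a system that is complete under the assumption of justness, and sound for race-free networks. Pischke and Yoshida [4] have since proved completeness for a standard top-down system with data.

Both results concern a fixed set of participants communicating synchronously. Their proofs run the network under a fair scheduler until a state repeats, and turn the repetition into a recursive type. This works because there are finitely many states.

Many systems are not like that. Imagine a market that keeps introducing a new buyer to a new seller, over a fresh channel. Each buyer hears from its seller and pays a bank, which collects the fees at its own pace. There is no bound on the number of threads, of open sessions or of uncollected fees. The bank is nevertheless never starved. We ask:

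> For which infinite-state networks is lock-freedom always witnessed by a finite session type?

The answer is governed by *depth* [5], the length of the longest chain of threads and messages linked by shared names. The market has bounded depth. Bounded depth is known to make coverability decidable [6], but fair termination remains undecidable [7]. Our contributions are as follows.

1. We give a system of finite global types, checkable in polynomial time. It is complete for all networks of bounded depth under justness, under strong fairness of components and under full fairness (Theorem 1).
2. The system is sound for race-free networks of any depth (Theorem 2).
3. For networks of bounded depth, one can decide whether they are race-free and lock-free, and if so compute a type (Theorem 3).
4. With races, no effective system is sound and complete, even in bounded depth. Without races, a subgraph-closed class of topologies admits such a system exactly when it has bounded depth (Theorem 4).
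5. For the calculus of [3] with unbounded unordered buffers, race-free lock-free networks have types of doubly exponential size and can be recognised in exponential space (Theorem 5).

Asynchronous calculi, and full fairness in them, are left for future study in [3]. As in that paper, lock-freedom here is a demand on threads. A sender that needs its message to be read must wait for an acknowledgement.

*Structure of the paper.* Section II fixes the calculus. Sections III and IV prove completeness and soundness. Section V treats decidability and the limits of any type system, and Section VI treats a fixed set of participants. Section VII discusses related work.

## II. The scope: mobile networks, fairness and depth

### A. Syntax and semantics

We use the asynchronous π-calculus in normal form. There are finitely many labels $\lambda$, each with an arity, and some labels are declared *persistent*. There are finitely many identifiers $A$, each defined by an internal or an external choice:

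$$A(\tilde x)=\bigoplus_{i\in I}\nu\tilde y.M_i\qquad\text{or}\qquad A(\tilde x)=\sum_{i\in I}x_i?\lambda_i(\tilde z_i);\nu\tilde y.M_i ,$$

$$M::=0\mid A\langle\tilde a\rangle\mid a!\lambda\langle\tilde b\rangle\mid M\parallel M .$$

The set $I$ is finite and non-empty, and all free names of a definition are among $\tilde x$. We call $A\langle\tilde a\rangle$ a *thread* and $a!\lambda\langle\tilde b\rangle$ a *message*. Both are *atoms*. A *state* is a finite multiset of atoms in which every thread has its own location. A *network* $N$ is an initial state together with the definitions.

A *step* consists of a located thread $p$, one of its branches $i$ and, for an external choice, a message matching the guard of that branch. It is *enabled* in a state $s$ if the thread and the message are present. The step $e$ leads to the state $s\cdot e$, obtained as follows:

- the thread is removed, and so is one copy of the message unless it is persistent;
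- $M_i$ is added, with the parameters and received names substituted;
- the $j$-th thread of $M_i$ gets the fresh location $p.j$, and a name bound by $\nu y$ becomes the fresh name $p.y$.

The new threads are the *children* of $p$. Thus each thread steps at most once, and the effect of a step does not depend on when it is taken. A *run* is a sequence of consecutive steps, and a *path* is a maximal run.

Persistent messages express futures and replicated services. A service publishes a label naming its code, together with its free names, and each client reads this message and spawns the code.

**Example 1.** The market is $\mathit{Market}\langle t\rangle\parallel \mathit{Bank}\langle t\rangle$, where

$$\begin{aligned}
\mathit{Market}(t)&=\nu x.(\mathit{Market}\langle t\rangle\parallel \mathit{Seller}\langle x\rangle\parallel \mathit{Buyer}\langle x,t\rangle)\\
\mathit{Seller}(x)&=x!\mathsf{yes}\oplus x!\mathsf{no}\\
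\mathit{Buyer}(x,t)&=x?\mathsf{yes};(t!\mathsf{fee}\parallel t!\mathsf{fee})+x?\mathsf{no};t!\mathsf{fee}\\
\mathit{Bank}(t)&=t?\mathsf{fee};\mathit{Bank}\langle t\rangle .
\end{aligned}$$

### B. Fairness and lock-freedom

We adapt three notions from [8], [3].

**Definition 1.** A path is *just* (J) if, whenever a step is enabled, some later step has the same thread or consumes a copy of the same non-persistent message. It satisfies *strong fairness of components* (SC) if every thread that is enabled infinitely often takes a step.

**Definition 2.** For $F\in\{\mathrm J,\mathrm{SC}\}$, we write $N\models\mathcal L(F)$ if, on every $F$-fair path, every thread that appears takes a step. We write $N\models\mathcal L(\mathrm{Fu})$ if, in every reachable state, every thread takes a step in some run from that state.

The last notion is Padovani's [2], and corresponds to full fairness.

Order threads by their time of creation, breaking ties arbitrarily. Any finite run extends to a path by always letting the oldest enabled thread step. We call this extension *oldest-first*. It is SC-fair, since a thread has finitely many elders and each steps at most once. Moreover, SC-fair paths are just, since a step is disabled only by removing its thread or its message. Hence

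$$\mathcal L(\mathrm J)\Rightarrow\mathcal L(\mathrm{SC})\Rightarrow\mathcal L(\mathrm{Fu}).$$

### C. Depth and embeddings

The *graph* of a state has a vertex for each occurrence of an atom and for each name. Each atom is joined to the names it mentions. The *depth* of the state is the length of a longest simple path in this graph. A network has *bounded depth* if the depths of its reachable states are bounded. The depth in Example 1 is at most 6.

An *interface* $(\Gamma,p)$ is a state with a distinguished thread $p$, its *focus*. An *embedding* of $(\Gamma,p)$ in $(s,q)$ is an injective renaming of names and locations that maps $\Gamma$ to a sub-multiset of $s$, and $p$ to $q$.

**Fact 1** (Ding [9], Meyer [5]). *For fixed definitions and fixed $k$, the interfaces of depth at most $k$ are well-quasi-ordered by embedding. In particular, each set $U$ of them has a finite subset $U_0$ such that some member of $U_0$ embeds in each member of $U$.*

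Ding's theorem states this for graphs with finitely many vertex labels and paths of bounded length. To apply it, label each atom by its identifier or message label and mark the focus. Then subdivide each edge by a vertex recording the argument positions it stands for.

A *move* of a thread is either the set of all its steps, if it is an internal choice, or a set containing one enabled input step. Think of a scheduler that picks the move, while the thread picks the step.

**Lemma 1.** *An embedding $\theta$ of $\Gamma$ in $s$ maps enabled steps to enabled steps and moves to moves. For each step $e$ enabled in $\Gamma$, it induces an embedding of $\Gamma\cdot e$ in $s\cdot\theta(e)$.*

*Proof.* Enabledness depends only on the presence of atoms. Map the locations and names created by $e$ to those created by $\theta(e)$. They are fresh on both sides. ∎

## III. Session types and completeness

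### A. Global types and type judgements

A finite type cannot mention every thread of a growing network. Each of our equations therefore takes responsibility for one thread, the focus. It describes a protocol among a few threads that leads to a step of the focus, and then hands each child to another equation.

$$G::=X\theta\ \mid\ \boxplus_{e\in E}\ e;G_e\ \mid\ \boxplus_{e\in E}\ e;\textstyle\bigwedge_r X_{e,r}\theta_{e,r}$$

Here $X\theta$ calls the equation $X$ with actual parameters $\theta$. The empty conjunction is written $\mathsf{end}$. Each $X$ is declared with an interface $(\Gamma_X,p_X)$. The judgement $\Gamma\vdash_p G$ is defined inductively by three rules.

- **Call.** If $\theta$ embeds $(\Gamma_X,p_X)$ in $(\Gamma,p)$, then $\Gamma\vdash_p X\theta$.
- **Help.** Let $E$ be a move in $\Gamma$ of a thread other than $p$. If $\Gamma\cdot e\vdash_p G_e$ for all $e\in E$, then $\Gamma\vdash_p\boxplus_{e\in E}\,e;G_e$.
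- **Serve.** Let $E$ be a move of $p$ in $\Gamma$. If $\Gamma\cdot e\vdash_r X_{e,r}\theta_{e,r}$ for all $e\in E$ and all children $r$ created by $e$, then $\Gamma\vdash_p\boxplus_{e\in E}\,e;\bigwedge_r X_{e,r}\theta_{e,r}$.

**Definition 3.** A *global type* is a finite set of equations $X=G_X$ such that $\Gamma_X\vdash_{p_X}G_X$ for each $X$. It *types* $N$ if for each thread $p$ of $N$ there is a call with $N\vdash_p X\theta$.

The fairness assumption enters only through a condition on recursion. A *retry* is a call that does not follow a step of the focus, so that it keeps the same focus.

**Definition 4.** A global type is *guarded* if it has no cycle of retries. It is *weakly guarded* if from every equation some chain of retries, possibly empty, leads to a body that uses Serve.

Guarded types are weakly guarded. Since embeddings are written out in calls, all these conditions can be checked in polynomial time.

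**Example 2.** Write $m,s,b,k$ for a market, a seller, its buyer and the bank. We underline the focus, abbreviate steps and omit the evident embeddings. Example 1 has the guarded type

$$\begin{aligned}
X_m(\underline m)&=m\ \mathsf{spawns};(X_m\wedge X_s\wedge X_b)\\
X_s(\underline s)&=(s!\mathsf{yes};\mathsf{end})\boxplus(s!\mathsf{no};\mathsf{end})\\
X_b(\underline b,s)&=(s!\mathsf{yes};b?\mathsf{yes};\mathsf{end})\boxplus(s!\mathsf{no};b?\mathsf{no};\mathsf{end})\\
X_k(\underline k,m)&=m\ \mathsf{spawns};\big((s!\mathsf{yes};b?\mathsf{yes};k?\mathsf{fee};X_k)\boxplus(s!\mathsf{no};b?\mathsf{no};k?\mathsf{fee};X_k)\big).
\end{aligned}$$

If buyers pay nothing after $\mathsf{no}$, the last $k?\mathsf{fee}$ must be deleted. The last call becomes a retry, and the type is only weakly guarded. That network satisfies $\mathcal L(\mathrm{Fu})$ but not $\mathcal L(\mathrm J)$.

**Observation 1.** The identifiers in interfaces act as local types, so implementations can be checked one thread at a time. Let $\le$ be subtyping in the style of [10]. It is the largest relation on identifiers with equal parameters such that $B\le A$ implies one of the following:

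- both are internal choices, and each branch of $B$ has a counterpart in $A$;
- both are external choices, and each branch of $A$ has a counterpart in $B$.

Counterparts are equal, except that the identifiers on the side of $B$ may be smaller.

If $N$ has a guarded type, then so does any network obtained by replacing identifiers with smaller ones. To see this, copy each equation for each of the finitely many such replacements in its interface, and follow counterparts through its body. A cycle of retries among the copies would give one in the original type.

### B. Completeness in bounded depth

**Theorem 1.** *Let $N$ have bounded depth. If $N\models\mathcal L(\mathrm{SC})$, and in particular if $N\models\mathcal L(\mathrm J)$, then $N$ has a guarded type. If $N\models\mathcal L(\mathrm{Fu})$, then $N$ has a weakly guarded type.*

The proof uses two inductively defined properties of an interface $(s,p)$.

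- It is *forced* if $p$ is enabled, or another thread has a move $E$ such that $(s\cdot e,p)$ is forced for all $e\in E$.
- It is *possible* if $p$ is enabled, or another thread has a step $e$ such that $(s\cdot e,p)$ is possible.

Call $(s,p)$ *reachable* if $s$ is. By definition, $\mathcal L(\mathrm{Fu})$ says that all reachable interfaces are possible. Theorem 1 therefore follows from the next two lemmas.

**Lemma 2.** *If $N\models\mathcal L(\mathrm{SC})$, then all reachable interfaces are forced.*

*Proof.* If $(s,p)$ is not forced, then $p$ is disabled, and every move contains a step $e$ such that $(s\cdot e,p)$ is not forced. Choosing such steps, we can extend a run to $s$ oldest-first without ever enabling $p$. The resulting path is SC-fair, and $p$ never steps on it. ∎

**Lemma 3.** *Let $N$ have bounded depth. If all reachable interfaces are forced, then $N$ has a guarded type. If all are possible, then it has a weakly guarded type.*

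*Proof.* Let $U$ be the set of reachable interfaces, and take $U_0\subseteq U$ as in Fact 1. Declare one equation for each member of $U_0$. Then Call applies to every reachable interface, including those of the initial state. Each $(s,p)\in U_0$ is itself reachable, so Call also applies after any run from $s$, with any focus.

If $(s,p)$ is forced, the derivation of this fact is a finite tree of moves, with $p$ enabled at every leaf. Use Help at the inner nodes and Serve at the leaves. This body has no retries.

If $(s,p)$ is possible, take a run of other threads that enables $p$. Use Help along the run and Serve at its end. Close each branch of an internal choice that leaves the run by a retry. Every body then uses Serve. ∎

## IV. Race-freedom and soundness

The rule Call discards most of the network, and the interfaces used for different threads may overlap. In general this is unsound.

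**Example 3.** Let $R(a)=a?\lambda;0$. The network $a!\lambda\parallel R\langle a\rangle\parallel R\langle a\rangle$ has a guarded type with one equation, in which the focus reads the message. Yet one of the two threads will starve.

**Definition 5.** A state has a *race* if two different enabled input steps have the same thread or consume the same non-persistent message. A state or network is *race-free* if no state reachable from it has a race.

Copies of a message are not distinguished, so the fees waiting for the bank do not form a race. Example 1 is race-free.

The next two lemmas are a form of Keller's confluence argument [11]. We write $\pi\setminus\rho$ for $\pi$ with the steps of $\rho$ deleted.

**Lemma 4.** *Let $s$ be race-free, $e$ a step of $p$ enabled in $s$, and $\pi$ a finite run from $s$.*

*(a) If $p$ does not step in $\pi$, then $e\pi$ and $\pi e$ are runs with the same final state.*

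*(b) If $p$ takes the step $e'$ in $\pi$, then $e'(\pi\setminus e')$ is a run from $s$. If $e$ is an input, then $e'=e$.*

*Proof.* In a race-free state, two enabled steps of different threads do not compete for a message. Each remains enabled after the other, and they commute. This gives (a) by induction on $\pi$.

For (b), write $\pi=\pi_1e'\pi_2$. If $p$ is an internal choice, then $e'$ is enabled in $s$. Otherwise $e$ is still enabled after $\pi_1$ by (a), so $e'=e$ by race-freedom. In both cases apply (a) to $e'$ and $\pi_1$. ∎

Two runs *agree* if no thread takes different branches of an internal choice in them.

**Lemma 5.** *If $\rho$ and $\pi$ are agreeing finite runs from a race-free state, then $\rho(\pi\setminus\rho)$ is a run. In particular, a thread that steps in both takes the same step in both.*

*Proof.* We use induction on $\rho=e\rho'$. If the thread of $e$ steps in $\pi$, then it takes $e$, by agreement or by Lemma 4(b). So in either case of Lemma 4, $\pi\setminus e$ is a run from the state after $e$. Apply the induction hypothesis to $\rho'$ and $\pi\setminus e$. The last statement holds because no thread steps twice in one run. ∎

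**Theorem 2.** *Let $N$ be race-free. If $N$ has a guarded type, then $N\models\mathcal L(\mathrm J)$. If it has a weakly guarded type, then $N\models\mathcal L(\mathrm{Fu})$.*

*Proof.* Fix a run $\rho$ from $N$. If the type is only weakly guarded, assume that $\rho$ is finite. Say that a finite run $\pi$ from $N$ *covers* a thread $p$ if $\pi$ agrees with $\rho$ and ends in a state $s$ such that the interface of some equation embeds in $(s,p)$.

*Claim 1. A run that covers $p$ extends to a run that agrees with $\rho$, ends with a step of $p$, and covers all children of that step.*

By Lemma 1, any branch of the body of the equation can be replayed from $s$. At an internal choice the body offers every branch. If the choosing thread steps in $\rho$, we take the branch it takes there, and otherwise we are free. This preserves agreement. If the replay ends with Serve, we are done. If it ends with a retry, composing embeddings shows that $p$ is covered again, and we continue.

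For a guarded type this stops, because there is no cycle of retries. For a weakly guarded type, fix for each equation a finite route through bodies and retries to a use of Serve. Follow that route whenever we are free. If $\rho$ makes us leave it, finish the current body in any way that agrees with $\rho$. If this ends in a retry, adopt the route of the equation called. Each departure executes a step of $\rho$, which is finite, and no step is executed twice. So we eventually reach Serve.

*Claim 2. Every thread that appears along $\rho$ is covered by some run.*

The empty run covers the initial threads. Let $r$ be created in $\rho$ by the step $e$ of $p$. By induction on ancestry and Claim 1, some run agrees with $\rho$, ends with a step of $p$, and covers the children of that step. By Lemma 5, applied to a finite prefix of $\rho$ containing $e$, that step is $e$. This proves the claim.

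Now let $p$ appear along $\rho$. The claims give a finite run $\pi$ that agrees with $\rho$ and contains a step of $p$.

If $\rho$ is finite and $p$ is present in its last state, then $p$ steps in the continuation $\pi\setminus\rho$ given by Lemma 5. This proves $\mathcal L(\mathrm{Fu})$.

Suppose that the type is guarded and $\rho$ is a just path. We show that every step of $\pi$ occurs in $\rho$. Otherwise let $e$ be the first that does not. Let $\rho_0$ be a finite prefix of $\rho$ containing all steps common to $\rho$ and $\pi$. By Lemma 5, $e$ is enabled after $\rho_0$.

By justness, $\rho$ has a first later step $e'$ that shares the thread of $e$ or consumes its message. Just before $e'$, the step $e$ is still enabled. If $e$ is an input, race-freedom gives $e'=e$. If it is an internal choice, agreement does. This is a contradiction, so $p$ steps in $\rho$. ∎

**Corollary 1.** *A race-free network of bounded depth has a guarded type iff it satisfies $\mathcal L(\mathrm J)$, iff it satisfies $\mathcal L(\mathrm{SC})$, iff all its reachable interfaces are forced. It has a weakly guarded type iff it satisfies $\mathcal L(\mathrm{Fu})$.*

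## V. Decidability and the limits of completeness

### A. Deciding lock-freedom

Types are finite witnesses of lock-freedom. Witnesses of its failure are recognised by backward saturation, the standard method for well-structured systems and games [12], [13].

**Lemma 6.** *Given $N$ and $k$, one can decide whether all reachable states have depth at most $k$. If they do, one can decide whether $N$ is race-free, and whether a given reachable interface is forced or possible.*

*Proof.* We start with forced interfaces. Let $D$ be the set of interfaces of depth at most $k$, and put $W_0=\emptyset$. Let $W_{n+1}$ contain $(s,p)\in D$ if $p$ is enabled, or if another thread has a move $E$ such that for each $e\in E$ some member of $W_n$ embeds in $(s\cdot e,p)$. The sets $W_n$ increase, and by Lemma 1 they are upward closed in $D$.

Suppose that choices have at most $w$ branches and that minimal members of $W_n$ have at most $b$ atoms. Then minimal members of $W_{n+1}$ have at most $wb+3$ atoms. Indeed, it suffices to keep $p$, the moving thread, its message, and the atoms of $s$ used by the embeddings. So the minimal members of $W_{n+1}$ can be computed from those of $W_n$ by enumeration up to renaming.

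By Fact 1 we eventually find $W_{n+1}=W_n$. If all reachable states have depth at most $k$, a reachable interface is forced iff it lies in this set.

Using single steps in place of moves treats possible interfaces. For the remaining questions, use single steps and drop the focus. Replace "$p$ is enabled" by "has a race" or by "has a step to a state of depth above $k$". Both conditions are upward closed, with minimal instances of at most $k+4$ atoms. The second decides whether a network of initial depth at most $k$ ever exceeds that depth, since the first violation is reached through states of depth at most $k$. ∎

**Theorem 3.** *There is an algorithm that takes a network of bounded depth, with no bound supplied, and decides whether it is race-free. If it is, the algorithm decides $\mathcal L(\mathrm J)$ and $\mathcal L(\mathrm{Fu})$, and returns a corresponding type when the answer is positive.*

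*Proof.* Try $k=0,1,\dots$ until Lemma 6 confirms a bound, and then test race-freedom. Run two searches in parallel: one for a guarded type, and one for a reachable interface that is not forced. By Corollary 1, exactly one succeeds. For $\mathcal L(\mathrm{Fu})$, use weakly guarded types and possible interfaces. ∎

### B. Both hypotheses are necessary

Call a type system *effective* if its typable networks are recursively enumerable. Every system with finite types and decidable type checking is effective.

**Theorem 4.** *The following hold for each of $\mathcal L(\mathrm J)$, $\mathcal L(\mathrm{SC})$ and $\mathcal L(\mathrm{Fu})$.*

*(a) No effective type system is sound and complete for all networks of bounded depth.*

*(b) Let $\mathcal K$ be a class of graphs closed under subgraphs. Consider the race-free networks whose reachable states all have their graphs in $\mathcal K$. They admit an effective sound and complete type system iff the simple paths in $\mathcal K$ have bounded length.*

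*Proof.* For each negative statement, we turn a deterministic two-counter machine into a network that is lock-free iff the machine, started with zero counters, does not halt. This suffices, because non-halting is not recursively enumerable.

(a) A thread *probes* a name $a$ by sending $a!\mathsf{none}$ and then waiting for $a?\mathsf{tok}$ or $a?\mathsf{none}$. After receiving $\mathsf{tok}$ it also takes back its $\mathsf{none}$. A probe never blocks, but it may return $\mathsf{none}$ although tokens are present.

A controller holds names $x,y,b,f$. It first chooses repeatedly between sending $b!\mathsf{tok}$ and starting the simulation. Before each instruction it probes $b$. On $\mathsf{none}$ it sends the persistent message $f!\mathsf{free}$ and terminates.

The counters are the numbers of tokens on $x$ and $y$. An increment sends a token. A test of $x$ probes $x$, and on $\mathsf{tok}$ takes the decrement branch. On $\mathsf{none}$ it takes the zero branch, spawns the watcher

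$$W(x,f)=x?\mathsf{tok};f!\mathsf{free}+f?\mathsf{free};0 ,$$

and replaces $x$ by a fresh name. Tests of $y$ are alike. At the halting instruction the controller waits for $f?\mathsf{free}$ and terminates. Deleting the controller and $f$ from the graph leaves disjoint stars, so the depth is at most 10.

On the path that never starts the simulation, every thread steps. All other paths are finite. If the last state contains $f!\mathsf{free}$, then no thread remains. Otherwise the controller has reached the halting instruction and no watcher has a token. Then every zero branch was correct, and the machine halts. Conversely, if the machine halts, enough tokens on $b$ and truthful probes lead to a deadlock.

(b) If the simple paths in $\mathcal K$ are bounded, use Corollary 1. Otherwise $\mathcal K$ contains every path graph. Represent the counter value $n$ by a list

$$x_0!\mathsf{succ}\langle x_1\rangle\parallel\dots\parallel x_{n-1}!\mathsf{succ}\langle x_n\rangle\parallel x_n!\mathsf{zero}.$$

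A single thread $Q\langle x,y\rangle$ holds the heads of two such lists. An increment and a test of the first counter are

$$\nu z.(z!\mathsf{succ}\langle x\rangle\parallel Q'\langle z,y\rangle),\qquad x?\mathsf{succ}(z);Q'\langle z,y\rangle+x?\mathsf{zero};(x!\mathsf{zero}\parallel Q''\langle x,y\rangle).$$

The halting instruction waits for a label that is never sent. Every reachable state has a path as its graph and enables at most one step. So the network is race-free, and it is lock-free iff the machine does not halt. ∎

Unbounded FIFO queues, represented as lists, have unbounded depth. This matches their classical undecidability [14].

**Observation 2.** It matters that lock-freedom speaks of *all* threads. In construction (a), omit $b$ and the watcher's second branch. Let the controller guess each test by an internal choice, blocking if it wrongly guesses a decrement. This network is race-free and has bounded depth. On just paths, a controller that reaches the halting instruction is always released iff the machine does not halt. So progress of the threads with one given identifier is undecidable on the very class to which Theorem 3 applies.

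## VI. A fixed set of participants

A network is *static* if it satisfies the following conditions.

- No definition uses $\nu$, and all identifiers pass on one fixed list of names.
- All labels have arity zero, and none is persistent.
- Each $M_i$ has at most one thread and at most one message. The descendants of an initial thread thus form a sequential *participant*.
- No message is awaited by two participants.

This includes the calculus of [3] with an unordered buffer for each ordered pair of participants. A state is a pair $(P,m)$, where $P$ lists the current identifiers and $m\in\mathbb N^d$ counts messages. Fix $F\in\{\mathrm J,\mathrm{Fu}\}$, and call a state *good* if it is race-free and satisfies $\mathcal L(F)$. Successors of good states are good.

Fact 1 by itself gives no useful bound on the size of types. The next lemma replaces it, by showing that a good state never needs more than doubly exponentially many copies of a message.

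**Lemma 7.** *For static networks of size $n$ there is a bound $B=2^{2^{\mathrm{poly}(n)}}$ with the following property. If $(P,m)$ is good and $m(c)>B$, then deleting one copy of $c$ leaves a good state.* [See the Appendix for the proof.]

**Theorem 5.** *A race-free static network of size $n$ that satisfies $\mathcal L(\mathrm J)$, or $\mathcal L(\mathrm{Fu})$, has a guarded, respectively weakly guarded, type of size $2^{2^{\mathrm{poly}(n)}}$. Whether a static network is both race-free and lock-free is decidable in exponential space. Lock-freedom of arbitrary static networks is Ackermann-hard.*

*Proof.* A static network is a Petri net. By Rackoff's theorem [15], a marking that can be covered can be covered by a run of doubly exponential length, with a bound independent of the starting marking. So there is $R=2^{2^{\mathrm{poly}(n)}}$ such that, from any state, if a race can be reached or a given thread can be enabled, then this takes fewer than $R$ steps. In particular, race-freedom can be tested in exponential space. Assume that $N$ passes this test.

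Let $\lfloor t\rfloor$ be the state $t$ with all counts truncated at $B$. We may assume $B\ge n$. By Lemma 7, truncation preserves goodness.

*Justness.* Consider the graph of pairs $(t,i)$ reachable from $(N,1)$ in the following way. The first enabled participant $j$ at or after $i$, in cyclic order, makes a move. Each step $e$ of that move leads to $(\lfloor t\cdot e\rfloor,j+1)$, with indices read cyclically. Consider the condition:

$(*)$ Every node with a thread has a successor, and on each cycle every participant that has a thread takes a step.

If $N$ is good, then so is the state at every node, and the first half of $(*)$ holds. A participant that does not step on a cycle is never enabled there, because it would stay enabled until its turn came. So no message it awaits is present or sent on the cycle. Repeating the cycle without truncation therefore gives a just path from a good state. Hence that participant has no thread, and $(*)$ holds.

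Conversely, $(*)$ yields a guarded type. Take one equation for each node and each of its threads, whose body is the move at that node followed by calls. By Theorem 2, $N$ is then good.

*Full fairness.* Consider the states obtained from $N$ by repeatedly taking at most $R$ steps and then truncating. If $N$ is good, so are they, and in each of them every thread can step within $R$ steps. Conversely, that condition yields a weakly guarded type with these states as interfaces, by the construction in Lemma 3.

In both cases there are doubly exponentially many states, each stored in exponential space. This bounds the size of the type. The conditions are reachability questions on these states, so Savitch's theorem gives the space bound.

*Races.* Let one participant simulate a vector addition system with states, keeping counters as tokens. It chooses transitions internally and may always choose to terminate. It decrements by probing, and terminates on $\mathsf{none}$. In the target control state it may wait for a token on any counter and then terminate. It can get stuck iff that state is reachable with all counters zero. This problem is Ackermann-hard [16], [17]. ∎

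## VII. Related and future work

*Completeness.* The pattern of Theorems 1 and 2, completeness for all networks and soundness for race-free ones, comes from [3]. So does the use of a fair scheduler to synthesise a type, which also appears in [4]. Both papers project global types onto threads. Our types instead declare local types in their interfaces, and split responsibility among overlapping parts of the network. We know of no published completeness theorem for lock-freedom that allows unboundedly many threads, sessions and buffered messages.

*Asynchronous global types.* Dagnino, Giannini and Dezani-Ciancaglini [18] separate sends from receives in global types, and prove soundness over FIFO queues. Li and Wies [19] characterise implementability over several media, including unordered buffers. Their problem starts from a protocol, whereas ours starts from a network.

*Global types as proofs.* Reading a global type as a proof that local types fit together follows Carbone et al. [20]. Horne [21] uses circular proofs for multiparty compatibility. Barbanera and Dezani-Ciancaglini [22] type part of a session while ignoring other participants, which is the closest precedent for Call. The type systems of [1], [2] guarantee lock-freedom in the π-calculus, also for some networks of unbounded depth, but are not complete.

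*Well-structured systems.* Meyer [5] introduced bounded depth. The parts of Lemma 6 on depth bounds, races and possible interfaces are instances of known results [6], [23]. Simulating a reset by a fresh name, as in Theorem 4(a), is a known device [24]. Extracting a finite strategy from a well-quasi-order is familiar from energy games [25]. The new point is that, without races, the existence of such a strategy for each thread decides what happens on *all* just paths.

*Open questions.* Theorem 3 comes with no complexity bound beyond the static case. We have also not treated the further demand that every message sent is eventually read. Adding messages can violate that demand, so Call does not preserve it.

## VIII. Conclusion

Completeness of session types does not depend on a finite state space. For race-free networks of bounded depth, finite global types characterise lock-freedom, and the choice between justness and full fairness amounts to a guardedness condition. This makes lock-freedom decidable in the presence of spawning, delegation and unbounded buffers. With races, or on any subgraph-closed class of topologies of unbounded depth, no effective type system can do the same.

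## Appendix: Proof of Lemma 7

The idea is to take a run that starves a thread when one message is missing, and to pump it so that it uses up the extra message as well. The pumped sequence need not be a run, since its counts may become negative. Race-freedom lets us compare it with real runs nevertheless.

We allow counts to be $\omega$, with $\omega\pm1=\omega$. Lemmas 4 and 5 still hold, and so does Rackoff's bound $R$ from Section VI. Let $\alpha(s)$ be $s$ with every count of at least $R$ replaced by $\omega$. By the choice of $R$:

- if $s$ is race-free, then so is $\alpha(s)$;
- if a thread can never step from $s$, then it cannot from $\alpha(s)$.

Let $\mathcal A$ be the finite graph on the states of the form $\alpha(s)$, with an edge from $t$ to $\alpha(t\cdot e)$ for each step $e$ enabled in $t$. We read its paths as sequences of steps, with the $j$-th step of a participant taken at its $j$-th location. Every run from $s$ is a path of $\mathcal A$ from $\alpha(s)$.

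Write $\sigma\sqsubseteq\rho$ if, for each participant, its steps in $\sigma$ form a prefix of its steps in $\rho$. Write $\Delta(\sigma)\in\mathbb Z^d$ for the number of messages sent minus the number consumed. Put

$$a=|\mathcal A|,\qquad b=R+a,\qquad L=(2da+1)^d,\qquad B=b+dbL+1 .$$

All four numbers are at most doubly exponential in a polynomial of $n$.

*Claim 1. If $s$ is race-free and satisfies $\mathcal L(\mathrm{Fu})$, then so is and does $\alpha(s)$. Moreover, every finite run $\pi$ of $\alpha(s)$ satisfies $\pi\sqsubseteq\rho$ for some finite run $\rho$ of $s$.*

*Proof.* We know that $\alpha(s)$ is race-free. Among the finite runs of $s$ that agree with $\pi$, choose $\rho$ sharing the most steps with $\pi$. Both are runs of $\alpha(s)$.

Suppose that $\pi\setminus\rho$ is not empty. By Lemma 5, the thread of its first step is present after $\rho$. By $\mathcal L(\mathrm{Fu})$, there is a shortest extension of $\rho$ from $s$ after which some thread that steps in $\pi$ is enabled. Let this thread step, choosing as in $\pi$ if it is an internal choice. The resulting run agrees with $\pi$, so by Lemma 5 its last step belongs to $\pi$. This contradicts the choice of $\rho$. Hence $\pi\sqsubseteq\rho$.

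A thread present after $\pi$ steps in $\rho$ or in some extension of it. Call that run $\rho'$. Then $\pi(\rho'\setminus\pi)$ is a run of $\alpha(s)$, which proves $\mathcal L(\mathrm{Fu})$. ∎

*Claim 2. For such $s$, every finite path $\pi$ of $\mathcal A$ from $\alpha(s)$ satisfies $\pi\sqsubseteq\rho$ for some finite run $\rho$ of $s$.*

*Proof.* We use induction on the length of $\pi=e\pi'$. By Claim 1, the state $t=\alpha(s)\cdot e$ is race-free and satisfies $\mathcal L(\mathrm{Fu})$. So $\pi'\sqsubseteq\rho'$ for a run $\rho'$ of $t$. Apply Claim 1 to the run $e\rho'$ of $\alpha(s)$. ∎

Now let $s=(P,m)$ be good, with finite counts and $m(c)>B$. Let $s^-$ be $s$ with one copy of $c$ deleted. Then $s^-$ is race-free, and $\alpha(s^-)=\alpha(s)$.

*Claim 3. Let $\sigma$ be a run from $s^-$ to $(P',m')$, and let $Z$ be a set of messages on which $m'<R$. Then $\mathcal A$ has a path $\sigma'$ from $\alpha(s)$, ending at the same node as $\sigma$, such that $m+\Delta(\sigma')\le m'$ on $Z$.*

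*Proof.* If $c\notin Z$, take $\sigma'=\sigma$. Otherwise decompose $\sigma$, as a path of $\mathcal A$, into a simple path and simple cycles. Restrict all effects to $Z$. Each cycle has an effect of maximum norm at most $a$. The total effect of the cycles is at most $b$ in each coordinate, and at most $b-B$ in coordinate $c$.

Add positive and negative unit vectors to the family of cycle effects, using as few as possible, so that its sum becomes zero. At most $db$ of the added vectors are negative, and at least $B-b$ are the positive unit vector of $c$.

By the Steinitz lemma [26], vectors of norm at most $a$ in dimension at most $d$ that sum to zero can be ordered so that all partial sums have norm at most $da$. There are at most $L$ such integer sums. So a zero-sum family with more than $L$ members has a proper non-empty zero-sum subfamily. Our family therefore splits into zero-sum blocks of at most $L$ members each.

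The blocks containing a negative unit vector have at most $dbL<B-b$ members in total. Some other block thus contains the positive unit vector of $c$. The cycles in that block have total effect at most $0$ on $Z$, and at most $-1$ on $c$. Each passes through a node visited by $\sigma$. Insert one more copy of each into $\sigma$ to obtain $\sigma'$. ∎

Suppose, for a contradiction, that $s^-$ violates $\mathcal L(F)$.

*The case of full fairness.* Some run $\sigma$ leads from $s^-$ to a state $t=(P',m')$ in which the thread of a participant $p$ can never step. It cannot step from $\alpha(t)$ either. Apply Claim 3 with $Z=\{z\mid m'(z)<R\}$. The counts of $\alpha(t)$ are then at least $m+\Delta(\sigma')$ in every coordinate.

By Claim 2 and $\mathcal L(\mathrm{Fu})$, there is a run $\rho$ of $s$ with $\sigma'\sqsubseteq\rho$ in which $p$ takes more steps than in $\sigma'$. We show that $\rho\setminus\sigma'$ is a run from $\alpha(t)$, which is a contradiction.

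Consider a step of $\rho\setminus\sigma'$ that is the $k$-th consumption of a message $z$ in $\rho$. Since $z$ has only one reader, $\sigma'$ and the earlier steps of $\rho\setminus\sigma'$ together consume exactly $k-1$ copies. They include all earlier steps of $\rho$, so they send at least $k-m(z)$ copies. Hence a copy of $z$ is available.

*The case of justness.* Some thread never steps on a just path from $s^-$. Let $S$ be the set of participants that step finitely often on this path. Write the path as $\sigma\tau$, where $\sigma$ is finite, contains all steps of $S$, and ends in $(P',m')$. Some member of $S$ still has a thread there.

Each message has only one reader, so by justness no member of $S$ is enabled along $\tau$. Let $Z$ be the set of messages they await. Then $m'=0$ on $Z$, and $\tau$ sends no message of $Z$. Claim 3 gives a path $\eta=\sigma'\tau$ of $\mathcal A$ from $\alpha(s)$, with $m+\Delta(\sigma')\le0$ on $Z$.

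Let $\rho\sqsubseteq\eta$ be a finite run of $s$, after which a participant $q$ is enabled. Then $q$ has a next step in $\eta$. Otherwise $q$ belongs to $S$ and has finished its part of $\eta$. Each message $z$ it awaits then lies in $Z$, and its count after $\rho$ is at most $m(z)+\Delta(\sigma')(z)\le0$. So $q$ would be disabled.

Let $e$ be that next step. By Claim 2, applied to a long enough prefix of $\eta$, we have $\rho e\sqsubseteq\rho'$ for some finite run $\rho'$ of $s$. By Lemma 5, $\rho'\setminus\rho$ is a run after $\rho$. Since $q$ is enabled after $\rho$, Lemma 4(b) shows that $e$ is enabled there.

We can therefore run $s$ oldest-first while staying within $\eta$. On the resulting just path, some member of $S$ steps finitely often and never terminates. This contradicts $s\models\mathcal L(\mathrm J)$. ∎
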